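# The optimal exponent in the saturation theorem for spaces of cotype $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szarek and Tomczak-Jaegermann showed that any space $V$ of cotype $q>2$ can be planted in every $m$-dimensional subspace of some $n$-dimensional space of cotype $q$, provided $\dim V\lesssim m/n^{\alpha}$. Their exponent is $\alpha=(q+4)/(2q+2)$, up to a logarithmic factor. We prove that the optimal exponent is $\alpha=q/(2q-2)$, and we attain it with isometric, $1$-complemented copies. We also improve their global saturation theorem from dimension $n^{1/4}$ to $n^{1/2}$. Finally, we show that every $n$-dimensional normed space has a subspace of dimension $n^{1/2-o(1)}$ with unconditional basis constant $O(\log^2 n)$. This shows that the threshold $m\approx\sqrt n$ for complemented saturation cannot be lowered by any power of $n$.

## 1. Known and new results

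All spaces are real. We write $|\cdot|$ for the Euclidean norm, and matrix norms are Euclidean operator norms unless stated otherwise. The letters $c,C$ denote positive universal constants. The cotype constant $C_q(X)$ is the least constant such that
$$
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\le C_q(X)\Big(\mathbb E\Big\|\sum_i\varepsilon_ix_i\Big\|^q\Big)^{1/q}
$$
for all finite sequences in $X$, where the $\varepsilon_i$ are independent random signs. We set $C_\infty(X)=1$. If $\dim V=k$, then $D(V)$ denotes the Banach–Mazur distance from $V$ to $\ell_2^k$. By John's theorem, $D(V)\le\sqrt k$. For $2<q\le\infty$ put
$$
\gamma=\frac12-\frac1q,\qquad \alpha_q=\frac{q}{2q-2}\quad(\alpha_\infty=\tfrac12).
$$

### Previous results

The following results of Szarek and Tomczak-Jaegermann answered questions of V. Milman. To my knowledge they are the best previous bounds. In each, the prescribed space has dimension $k$.

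* **Without cotype** [ST1, Theorem 2.1, dualized]. If $k\le c\min\{m/\sqrt n,\ m^2/(n\log n)\}$, there is an $n$-dimensional space all of whose $m$-dimensional subspaces contain a $1$-complemented isometric copy of $V$.

* **With cotype** [ST2, Theorem 2.1 and Proposition 3.1]. If $2<q<\infty$ and
$$
k\le \frac{c_\varepsilon\, m}{\sqrt q\; n^{(q+4)/(2q+2)}(\log n)^{1/(q+1)}},
$$
there is an $n$-dimensional space $Y$, with $C_q(Y)$ bounded in terms of $q$ and $C_q(V)$, all of whose $m$-dimensional subspaces contain a $(1+\varepsilon)$-complemented $(1+\varepsilon)$-isomorphic copy of $V$. A version with isometric copies was given for $q>4$ in [ST1].

* **Global form** [ST2, Theorem 2.2]. If $\dim W=k\le cn^{1/4}$, there is a symmetric convex body $K\subset\mathbb R^n$ such that, for every $u\in O(n)$, the space with unit ball $K+uK$ contains a $3$-complemented $3$-isomorphic copy of $W$.

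### New results

**Theorem 1.** *There is a universal $c>0$ with the following property. Let $2<q\le\infty$, let $1\le m\le n$, and let $V$ be a $k$-dimensional normed space such that*
$$
D(V)\Big(\frac{k+\log n}{m}\Big)^{\gamma}\sqrt{\frac nm}\le c. \tag{1}
$$
*Then there is an $n$-dimensional space $Y$ with $C_q(Y)\le 3C_q(V)$ in which every subspace of dimension at least $m$ contains an isometric copy of $V$ that is $1$-complemented in $Y$.*

*In particular, for a universal $c'>0$, the conclusion holds for every $V$ whenever*
$$
\max\{k,\log n\}\le c'\,m/n^{\alpha_q}. \tag{2}
$$

**Theorem 2.** *Let $2<q\le\infty$, $1\le r<2$ and $0<\theta<1$. Let $Y$ have dimension $n\ge2$, and suppose that every subspace of $Y$ of dimension at least $\theta n$ contains a $\lambda$-isomorphic copy of $\ell_r^k$. Then*
$$
k^{1/r-1/q}\le C(q,\theta)\,\lambda\, C_q(Y)\,n^{\gamma}\log n .
$$

For $r=1$ this reads
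$$
k\le C'(q,\theta)\,\big(\lambda C_q(Y)\log n\big)^{2\alpha_q}\,n^{1-\alpha_q}.
$$
The spaces $\ell_1^k$ have uniformly bounded cotype constants. Hence **$\alpha_q$ is the smallest exponent for which the main theorem of [ST2] holds**. No smaller exponent is possible even if complementation is dropped and any fixed distortion is allowed. More generally, since $D(\ell_r^k)=k^{1/r-1/2}$, the two theorems match up to logarithms for every $1\le r<2$ when $m$ is proportional to $n$.

For $m=\lceil n/2\rceil$, the admissible dimension of $V$ compares as follows, ignoring logarithms.

| | general $q$ | $q=3$ | $q=4$ |
|---|---|---|---|
| [ST2] | $n^{(q-2)/(2q+2)}$ | $n^{1/8}$ | $n^{1/5}$ |
| Theorem 1 (optimal) | $n^{(q-2)/(2q-2)}$ | $n^{1/4}$ | $n^{1/3}$ |

The same construction improves the global theorem.

**Theorem 3.** *Let $0<\varepsilon\le1$, let $s\geq 1$ be an integer, and let $W$ be a $k$-dimensional space with*
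$$
s\,D(W)\sqrt{(k+\log n)/n}\le c\,\varepsilon .
$$
*Then there is a symmetric convex body $K\subset\mathbb R^n$ such that, for all $u_1,\dots,u_s\in O(n)$, the space with unit ball $u_1K+\dots+u_sK$ contains a $(1+\varepsilon)$-complemented $(1+\varepsilon)$-isomorphic copy of $W$. In particular, for $s=2$ it suffices that $k\le c_\varepsilon\sqrt n$.*

For $q=\infty$ and $D(V)=\sqrt k$, condition (1) is the condition of [ST1], and it requires $m\gg\sqrt n$. Our last theorem explains this threshold. A basis $(x_i)$ is *$U$-unconditional* if $\|\sum\pm a_ix_i\|\le U\|\sum a_ix_i\|$ for all scalars and signs.

**Theorem 4.** *For large $n$, every $n$-dimensional normed space has a subspace of dimension at least $c\sqrt n/\log^6n$ with a $C\log^2n$-unconditional basis.*

For comparison, the Alon–Milman theorem [AM] gives a bounded unconditional constant in dimension $\exp(c\sqrt{\log n})$. In Section 6 we deduce that complemented saturation fails for $m\le c\sqrt n/\log^6n$, already for a cotype $2$ space $V$ of polylogarithmic dimension. We also show that the exponent $1/2$ in Theorem 4 is optimal.

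### Method and scope

We use the Gaussian blocks and the decoupling idea of [ST1, ST2], which follow Gluskin's scheme [G]. The space in [ST2] is a subspace of $\ell_q^N(V)$. The union bound forces $N$ to be large, and this costs a factor $N^{1/q}$. We instead take the $\ell_q$-sum of only the $L\approx n/(k+\log n)$ largest blocks. Such a truncated norm has no uniform cotype on the ambient space. The main point, Lemma 6, is that it does have cotype $q$ on the random subspace.

We do not claim that (2) is sharp for every pair $(m,n)$. The matching bounds proved here concern proportional $m$, for all $q$, and the threshold in $m$, for $q=\infty$.

## 2. A random family of operators

In Sections 2–4 we assume $n\ge4$ and
$$
d:=k+\log n\le n .
$$
Put $L=\lceil n/d\rceil\le 2n/d$ and $N=n^4$. For an $n\times n$ matrix $M$ write $\tau(M)=\operatorname{tr}(M)/n$.

**Lemma 5.** *There are a universal constant $C_0\geq 1$ and operators $T_1,\dots,T_N:\mathbb R^n\to\mathbb R^k$ with the following properties.*

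**(a)** *For every $x\in\mathbb R^n$ and every $J\subset\{1,\dots,N\}$ with $|J|\le L$,*
$$
\sum_{j\in J}|T_jx|^2\le64|x|^2 .
$$

**(b)** *For any $s\le n$ matrices $M_1,\dots,M_s$ of size $n\times n$ and norm at most $1$, there is an index $j$ such that, for all $i\le N$ and $l\le s$,*
$$
\big\|T_iM_lT_j^*-\delta_{ij}\tau(M_l)I\big\|\le\eta:=C_0\sqrt{d/n}.
$$

*Proof.* Let the $T_j$ be independent $k\times n$ matrices with independent centred Gaussian entries of variance $1/n$.

*Property (a).* For $|J|=L$, stack the matrices $T_j$, $j\in J$. The resulting matrix has $kL\le2n$ rows. By the standard Gaussian norm estimate [DS, Theorem II.13], its norm exceeds $1+\sqrt2+t$ with probability at most $e^{-nt^2/2}$. There are at most $N^L\le e^{8n}$ sets $J$. Taking $t=5$ shows that (a) fails with probability at most $e^{-4n}$. Note that (a) implies $\|T_j\|\le8$ for every $j$.

*One index.* Fix $M$ with $\|M\|\le1$ and a deterministic $k\times n$ matrix $T$ with $\|T\|\le8$. We claim that, for a universal $C_1$, each of the random matrices
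$$
R=TMT_j^*,\qquad R=T_jMT_j^*-\tau(M)I
$$
satisfies
$$
\mathbb P\big(\|R\|>C_1\sqrt{d/n}\big)\le n^{-12}. \tag{3}
$$
Fix unit vectors $v,w\in\mathbb R^k$. In the first case, $\langle Rv,w\rangle$ is a centred Gaussian variable of variance at most $64/n$. In the second case, it is a centred quadratic form in a standard Gaussian vector, with matrix $n^{-1}(wv^{*})\otimes M$. This matrix has Hilbert–Schmidt norm at most $n^{-1/2}$ and operator norm at most $n^{-1}$. The Gaussian tail bound and the Hanson–Wright inequality [RV] give, in both cases,
$$
\mathbb P(|\langle Rv,w\rangle|>t)\le2\exp(-cn\min\{t^2,t\}).
$$
The norm of $R$ is at most twice the maximum of $|\langle Rv,w\rangle|$ over $v,w$ in a $1/4$-net of the sphere, and there is such a net of size at most $9^k$. Since $d\le n$, for $C_1\ge2$ the probability in (3) is at most $2\cdot9^{2k}e^{-cC_1d/2}$. This is at most $e^{-12d}\le n^{-12}$ when $C_1$ is large.

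*Many indices.* Call $j$ *bad for $M$* if there is an index $i(j)$ with
$$
\big\|T_{i(j)}MT_j^*-\delta_{i(j),j}\,\tau(M)I\big\|>C_1\sqrt{d/n}. \tag{4}
$$
Suppose there are at least $3n^2$ bad indices. Form a graph on them by joining $j$ to $i(j)$ whenever $i(j)$ is bad and different from $j$. Every subgraph has at most as many edges as vertices, so it has a vertex of degree at most $2$. The graph is therefore $3$-colourable. Hence there is a set $J$ of $n^2$ bad indices such that, for each $j\in J$, either $i(j)=j$ or $i(j)\notin J$.

There are at most $N^{2n^2}=n^{8n^2}$ choices of such a set $J$ and map $j\mapsto i(j)$. Fix one choice, and condition on values of $(T_i)_{i\notin J}$ of norm at most $8$. The events (4), for $j\in J$, are then independent, and by (3) each has probability at most $n^{-12}$. Consequently,
$$
\mathbb P\big(\text{(a) holds and $M$ has at least $3n^2$ bad indices}\big)\le n^{-4n^2}.
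$$

*All matrices.* The unit ball of the operator norm has a $1/n$-net of size at most $(3n)^{n^2}$. Since $e^{-4n}+(3/n^3)^{n^2}<1$, we can fix the $T_j$ so that (a) holds and each matrix in the net has fewer than $3n^2$ bad indices.

Given $M_1,\dots,M_s$, approximate each by a point of the net. As $3n^2s<N$, some $j$ is bad for none of these points. Returning from the net to $M_l$ changes the matrix in (b) by at most $65/n$ in norm. Thus (b) holds with $C_0=C_1+65$. ∎

## 3. The norm and its cotype

Write $D=D(V)$, and identify $V$ with $\mathbb R^k$ so that
$$
\|v\|_V\le|v|\le D\|v\|_V. \tag{5}
$$
Fix the operators of Lemma 5. Define
$$
h(x)=\max_{|J|\le L}\Big(\sum_{j\in J}\|T_jx\|_V^q\Big)^{1/q},
$$
with the usual meaning when $q=\infty$. Let $Y$ be $\mathbb R^n$ with the norm
$$
\|x\|_Y=\max\Big\{\max_{j\le N}\|T_jx\|_V,\ \ \tfrac12h(x),\ \ 8L^{-\gamma}|x|\Big\}. \tag{6}
$$
Each $T_j:Y\to V$ has norm at most $1$.

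**Lemma 6.** $C_q(Y)\le3C_q(V)$.

*Proof.* We may assume $q<\infty$. Let $(x_i)$ be a finite sequence of nonzero vectors, and put
$$
\sigma^2=\sum_i|x_i|^2,\qquad S=\sum_i\varepsilon_ix_i,\qquad a_{ij}=\|T_jx_i\|_V .
$$
We divide the $L$ available indices among the vectors in proportion to $|x_i|^2$. Let $s_i=\lfloor L|x_i|^2/\sigma^2\rfloor$, and let $J_i$ index the $s_i$ largest of $a_{i1},\dots,a_{iN}$. Then $J_*=\bigcup_iJ_i$ has at most $L$ elements.

Put $s_i'=\min\{s_i+1,L\}$, so that $s_i'\ge L|x_i|^2/\sigma^2$. If $j\notin J_*$, then $a_{ij}$ is at most the $s_i'$-th largest entry of its row. By (5) and Lemma 5(a), $s_i'a_{ij}^2\le64|x_i|^2$. Therefore
$$
a_{ij}\le8\sigma/\sqrt L\qquad\text{for all $i$ and all } j\notin J_* .
$$
Using Lemma 5(a) again, for any $J$ with $|J|\le L$ we obtain
$$
\sum_{j\in J}a_{ij}^q\le\sum_{j\in J_*}a_{ij}^q+\Big(\frac{8\sigma}{\sqrt L}\Big)^{q-2}64|x_i|^2 .
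$$
Maximize over $J$ and sum over $i$. Since $\gamma q=(q-2)/2$, this gives
$$
\sum_ih(x_i)^q\le\sum_{j\in J_*}\sum_ia_{ij}^q+(8L^{-\gamma}\sigma)^q .
$$
By the cotype of $V$ and the bound $|J_*|\le L$, the double sum is at most
$$
C_q(V)^q\,\mathbb E\sum_{j\in J_*}\|T_jS\|_V^q\le C_q(V)^q\,\mathbb E\,h(S)^q\le 2^qC_q(V)^q\,\mathbb E\|S\|_Y^q .
$$
Moreover, $\sum_i|x_i|^q\le\sigma^q\le\mathbb E|S|^q$, and $\|x\|_Y^q\le h(x)^q+(8L^{-\gamma}|x|)^q$ for every $x$. Hence
$$
\sum_i\|x_i\|_Y^q\le\big(2^qC_q(V)^q+2\big)\,\mathbb E\|S\|_Y^q\le3^qC_q(V)^q\,\mathbb E\|S\|_Y^q . \qquad∎
$$

**Lemma 7.** *Let $x\in\mathbb R^n$ and $j\le N$, and put $b=\max_{i\ne j}|T_ix|$. Then*
$$
\|x\|_Y\le\max\Big\{\|T_jx\|_V,\ \ (8|x|)^{2/q}\,b^{2\gamma},\ \ 8(d/n)^\gamma|x|\Big\}.
$$

*Proof.* Let $R=(8|x|)^{2/q}b^{2\gamma}$. If $q<\infty$ and $|J|\le L$, then
$$
\sum_{i\in J\setminus\{j\}}\|T_ix\|_V^q\le b^{q-2}\cdot64|x|^2=R^q .
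$$
Thus $\|T_ix\|_V\le R$ for $i\ne j$, and $h(x)\le\|T_jx\|_V+R$. Both statements also hold for $q=\infty$, where $R=b$. So the first two terms in (6) are at most $\max\{\|T_jx\|_V,R\}$. For the third term, use $L\ge n/d$. ∎

## 4. Saturation

### Proof of Theorem 1

Take $c\le1/2$. Condition (1) implies $d\le m$. Since $\gamma\le1/2$, it also implies
$$
\frac{\sqrt{dn}}{m}=\Big(\frac dm\Big)^{1/2}\sqrt{\frac nm}\le c. \tag{7}
$$
In particular $n\ge4$, so Sections 2 and 3 apply. Let $Y$ be the space (6). Lemma 6 gives the cotype bound.

It suffices to consider a subspace $E$ of dimension exactly $m$. Let $P$ be the orthogonal projection onto $E$, and let $j$ be given by Lemma 5(b) for the single matrix $P$. Put $Q=T_jPT_j^*$. By (7), if $c\le1/(2C_0)$, then
$$
\Big\|Q-\frac mnI\Big\|\le\eta\le\frac m{2n}.
$$
So $Q$ is invertible and $\|Q^{-1}\|\le2n/m$. Define
$$
A=PT_j^*Q^{-1}:\mathbb R^k\to E .
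$$
Then $T_jA=I$ and $A^*A=Q^{-1}$. Consequently
$$
\|A\|\le\sqrt{\frac{2n}m},\qquad \|T_iA\|\le\frac{2n\eta}{m}=2C_0\sqrt{\frac nm}\sqrt{\frac dm}\quad(i\ne j).
$$
Apply Lemma 7 to $x=Av$. Using $2/q+2\gamma=1$ and $m\le n$, we get
$$
\|v\|_V\le\|Av\|_Y\le\max\Big\{\|v\|_V,\ C\sqrt{\frac nm}\Big(\frac dm\Big)^{\gamma}|v|\Big\}
$$
with $C$ universal. By (1) and (5), the second term in the maximum is at most $Cc\|v\|_V$. If $c\le1/C$, then $A$ is an isometric embedding of $V$ into $E$, and $AT_j$ is a norm-one projection of $Y$ onto $A(V)$.

Finally, suppose (2) holds with $c'\le1/2$. We have $D\le\sqrt d$ and $\alpha_q(1-1/q)=1/2$. So the left side of (1) is at most
$$
\sqrt n\,(d/m)^{1-1/q}\le(2c')^{1-1/q}\le\sqrt{2c'} .
$$
Thus (2) implies (1) when $c'=c^2/2$. ∎

### Proof of Theorem 3

For $c\le1/2$, the hypothesis gives $d\le n$, $s\le n$ and $n\ge4$. Construct $Y$ with $V=W^*$ and $q=\infty$, and let $K$ be the polar of its unit ball. Note that $D=D(V)=D(W)$.

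After applying $u_1^{-1}$ to the sum, we may assume $u_1=I$. Put $M_l=u_l^*$. The dual of the space with unit ball $\sum_lu_lK$ is $Z=(\mathbb R^n,\|\cdot\|_Z)$, where
$$
\|x\|_Z=\sum_{l=1}^s\|M_lx\|_Y .
$$
Choose $j$ by Lemma 5(b) for $M_1,\dots,M_s$, and set
$$
A=T_j^*,\qquad B=\sum_l\operatorname{sign}(\tau(M_l))\,T_jM_l,\qquad \Sigma=\sum_l|\tau(M_l)|\ge1 .
$$
By the definition of the norms, $\|B\|_{Z\to V}\le1$.

For $x=M_lAv$ we have $|x|\le8|v|$, $|T_ix|\le\eta|v|$ for $i\ne j$, and $|T_jx-\tau(M_l)v|\le\eta|v|$. Let $\xi=(C_0+64)D\sqrt{d/n}$. Lemma 7 and (5) give
$$
\|M_lAv\|_Y\le\big(|\tau(M_l)|+\xi\big)\|v\|_V .
$$
Hence $\|A\|_{V\to Z}\le\Sigma+s\xi$. Lemma 5(b) and (5) also give $\|BA-\Sigma I\|_{V\to V}\le s\xi$.

For small $c$ we have $s\xi\le\varepsilon/3$. Then $B'=(BA)^{-1}B$ is well defined, $B'A=I$, and
$$
\|A\|_{V\to Z}\,\|B'\|_{Z\to V}\le\frac{\Sigma+s\xi}{\Sigma-s\xi}\le\frac{1+\varepsilon/3}{1-\varepsilon/3}\le1+\varepsilon .
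$$
Taking adjoints factors the identity of $W$ through $Z^*$ with the same constant, which is the assertion. The last sentence of the theorem follows from $D\le\sqrt k$ and $\log n\le\sqrt n$. ∎

## 5. Optimality of the exponent

### Proof of Theorem 2

Let $g$ be a standard Gaussian vector in $\mathbb R^n$. We use two classical results; see [P] for both.

* The $MM^*$-estimate of Figiel–Tomczak-Jaegermann [FT] and Pisier: $Y$ can be identified with $\mathbb R^n$ so that $\mathbb E\|g\|_Y\cdot\mathbb E\|g\|_{Y^*}\le Cn\log n$.
* Milman's low $M^*$-estimate (see [PT]): for $0<\rho<1$ there is a subspace $H$ of dimension at least $\rho n$ on which $|x|\le C(\rho)\,n^{-1/2}\,\mathbb E\|g\|_{Y^*}\,\|x\|_Y$.

Take $\rho=(1+\theta)/2$. After rescaling the identification,
$$
|x|\le\|x\|_Y\quad(x\in H),\qquad \mathbb E\|g\|_Y\le C(\theta)\sqrt n\log n. \tag{8}
$$

Choose a maximal family $F_1,\dots,F_t$ of mutually orthogonal subspaces of $H$, each $\lambda$-isomorphic to $\ell_r^k$. Their orthogonal complement in $H$ contains no such subspace, so its dimension is less than $\theta n$. Therefore
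$$
tk>(1-\theta)n/2. \tag{9}
$$

Let $g_j$ be the orthogonal projection of $g$ onto $F_j$. Fix $j$, and choose a basis $x_1,\dots,x_k$ of $F_j$ with
$$
\lambda^{-1}\|a\|_r\le\Big\|\sum_ia_ix_i\Big\|_Y\le\|a\|_r\qquad(a\in\mathbb R^k).
$$
Let $y_1,\dots,y_k\in F_j$ be the biorthogonal vectors. By (8), $|x_i|\le1$, and hence $|y_i|\ge1$. Since $g_j=\sum_i\langle g,y_i\rangle x_i$, Jensen's inequality gives
$$
\mathbb E\|g_j\|_Y\ge\lambda^{-1}\big\|(\mathbb E|\langle g,y_i\rangle|)_{i\le k}\big\|_r\ge\lambda^{-1}\sqrt{2/\pi}\;k^{1/r}. \tag{10}
$$

If $q=\infty$, combine (8) and (10) with $\mathbb E\|g_1\|_Y\le\mathbb E\|g\|_Y$.

If $q<\infty$, we use cotype to bound the Gaussian average from below, as in [FLM]. The $g_j$ are independent and symmetric, and their sum is a conditional expectation of $g$. Thus
$$
\Big(\sum_j\mathbb E\|g_j\|_Y^q\Big)^{1/q}\le C_q(Y)\Big(\mathbb E\Big\|\sum_jg_j\Big\|_Y^q\Big)^{1/q}\le C_q(Y)\big(\mathbb E\|g\|_Y^q\big)^{1/q}\le C\sqrt q\,C_q(Y)\,\mathbb E\|g\|_Y .
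$$
The last step is the Gaussian Kahane inequality. By (9) and (10), the left side is at least $c(\theta)\lambda^{-1}(n/k)^{1/q}k^{1/r}$. Now (8) gives the theorem. ∎

## 6. Unconditional subspaces and the threshold $\sqrt n$

**Proposition 8.** *Let $m\ge2$, $0<\delta\le1/2$ and $t=\lceil\delta^{-1}\log(em)\rceil$. If*
$$
n\ge C\,m^{2+2\delta}\,t^4\log^4(mt), \tag{11}
$$
*then every $n$-dimensional normed space $Y$ has an $m$-dimensional subspace with a $4t$-unconditional basis.*

Theorem 4 follows by taking $\delta=1/\log n$ and $m=\lceil c\sqrt n/\log^6n\rceil$. Taking instead a fixed $\delta=\varepsilon<1/2$ gives, for large $n$, dimension at least $n^{1/2-\varepsilon}$ and constant $C\varepsilon^{-1}\log n$.

The proof replaces a functional by another that has nearly the same values on a given set of indices and is small at most other indices. This idea comes from Elton's near-unconditionality theorem and its successors; see [DOSZ]. Here random sampling replaces Ramsey's theorem, and the exceptional indices are removed by iteration.

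*Proof.* Put the unit ball of $Y$ in John's position, so that $\|x\|_Y\le|x|$. John's decomposition of the identity gives a finitely supported random vector $X$ with $\|X\|_Y=1$ and $\mathbb E\,X\otimes X=I/n$. Every $f$ in the dual unit ball $B_{Y^*}$ has $|f|\le1$, so
$$
\mathbb Ef(X)^2\le1/n\qquad(f\in B_{Y^*}). \tag{12}
$$
Let $X_1,\dots,X_m$ be independent copies of $X$.

*Step 1: patterns.* Put $\kappa=1/(12t)$ and $\zeta=\kappa/\log(em)$. Partition $[-1,1]$ into $H\le Ct\log(mt)$ intervals such that any $y,y'$ in the same interval satisfy
$$
|y-y'|\le\kappa|y|+\kappa/m. \tag{13}
$$
To do so, use the central interval $[-\kappa/(2m),\kappa/(2m)]$, and outside it use intervals whose endpoints have ratio at most $1+\kappa$.

A *pattern* $\pi$ consists of a nonempty set $A\subset\{1,\dots,m\}$ and a choice of one of these intervals $I_i$ for each $i\in A$. For each pattern, choose $f_\pi\in B_{Y^*}$ with $f_\pi(X_i)\in I_i$ for all $i\in A$, if such a functional exists. Otherwise put $f_\pi=0$. We make this choice as a function of $\pi$ and $(X_i)_{i\in A}$ only.

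Let $z_1(\pi)\ge z_2(\pi)\ge\cdots$ be the numbers $|f_\pi(X_i)|$, $i\notin A$, in decreasing order, followed by zeros.

*Step 2: a good sample.* We claim that, with positive probability,
$$
z_l(\pi)\le\zeta/l\qquad\text{for every pattern $\pi$ and every integer }l>(1-\delta)|A|. \tag{14}
$$
Only $l\le m$ matters. Put $\psi(l)=(em/l)^l$, which is increasing on $[1,m]$, and put $\beta=e^2m^2/(n\zeta^2)$. Condition on $(X_i)_{i\in A}$. By (12), Chebyshev's inequality and independence,
$$
\mathbb P\big(z_l(\pi)>\zeta/l\big)\le\binom ml\Big(\frac{l^2}{n\zeta^2}\Big)^l\le\frac{\beta^l}{\psi(l)} .
$$
There are at most $H^s\psi(s)$ patterns with $|A|=s$. If $l>(1-\delta)s$, then $s\le2l$ and
$$
\psi(s)\le\psi(l)\,(em)^{2\delta l}.
$$
For $s\le l$ this follows from monotonicity. For $s>l$ it follows from $\psi(s)\le\psi(l)(em)^{s-l}$ and $s-l<\delta s\le2\delta l$.

So (14) fails with probability at most $\sum_{l\ge1}2l\,\omega^l$, where $\omega=H^2(em)^{2\delta}\beta$. If the constant in (11) is large enough, then $\omega\le1/8$, and the sum is less than $1$. Fix a sample satisfying (14).

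*Step 3: iteration.* Fix $a\in\mathbb R^m$ and put $x=\sum_ia_iX_i$. Let
$$
U=\max_{\pm}\Big\|\sum_i\pm a_iX_i\Big\|_Y=\sup_{f\in B_{Y^*}}\sum_i|a_if(X_i)|\ \ge\ \max_i|a_i| .
$$
For real $s\ge0$ define
$$
U_s=\sup\Big\{\Big|\sum_{i\in A}a_if(X_i)\Big|:\ f\in B_{Y^*},\ |A|\le s\Big\}.
$$
Separating positive and negative terms gives $U\le2U_m$.

Take $f\in B_{Y^*}$ and a nonempty set $A$ with $|A|\le s$. Let $\pi$ be the pattern determined by the values $f(X_i)$, $i\in A$. Since $f$ realizes this pattern, so does $f_\pi$. Let $A'\subset A^c$ index the $\lfloor(1-\delta)|A|\rfloor$ largest values of $|f_\pi(X_i)|$ outside $A$, or take $A'=A^c$ if there are fewer indices. Then
$$
\sum_{i\in A}a_if(X_i)=f_\pi(x)-\sum_{i\in A'}a_if_\pi(X_i)+\sum_{i\in A}a_i(f-f_\pi)(X_i)-\sum_{i\notin A\cup A'}a_if_\pi(X_i).
$$
In absolute value, the first term on the right is at most $\|x\|_Y$, and the second is at most $U_{(1-\delta)s}$. By (13), the third is at most $2\kappa U$. By (14), the fourth is at most $U\zeta\sum_{l\le m}1/l\le\kappa U$. Hence
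$$
U_s\le\|x\|_Y+U_{(1-\delta)s}+3\kappa U .
$$
Apply this inequality $t$ times, starting from $s=m$. Since $(1-\delta)^tm<1$ and $U_s=0$ for $s<1$, we obtain
$$
U\le2U_m\le2t\|x\|_Y+U/2 .
$$
Thus $U\le4t\|x\|_Y$. As $U\ge\max_i|a_i|$, the vectors $X_i$ are linearly independent, and they form a $4t$-unconditional basis of their span. ∎

To relate this to saturation, let $S_1^w$ be the space of $w\times w$ matrices with the trace norm. Its cotype $2$ constant is bounded independently of $w$ [T]. By Gordon and Lewis [GL], if its identity factors as $BA$ through a space with a $U$-unconditional basis, then
$$
U\,\|A\|\,\|B\|\ge c\sqrt w, \tag{15}
$$
where the operator norms are taken between the spaces concerned. Taking $w=\lceil C\lambda^2\log^4n\rceil$ and applying Theorem 4 gives the following.

**Corollary 9.** *For $\lambda\ge1$ and large $n$ there is a space $V$, with $C_2(V)\le C$ and $\dim V\le C\lambda^4\log^8n$, that has the following property. Every $n$-dimensional normed space has a subspace of dimension at least $c\sqrt n/\log^6n$ through which the identity of $V$ does not factor with constant $\lambda$.*

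Conversely, fix $0<\varepsilon<1/2$ and let $n$ be large. Apply Theorem 1 with $q=\infty$ and $V=S_1^w$, where $w=\lfloor cn^{\varepsilon/2}\rfloor$. By (15), every subspace of the resulting space of dimension at least $n^{1/2+\varepsilon}$ has unconditional basis constant at least $cn^{\varepsilon/4}$. So the exponent $1/2$ is optimal both in Theorem 4 and in the threshold for complemented saturation without a cotype constraint.
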